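\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1} : }{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\title{On the parallelism of harmonic $2$-forms\\ in formal K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find the exact range of dimensions in which the harmonic $2$-forms of a formal K\"ahler metric must be parallel. This happens in complex dimension at most $3$, and for $2$-formal metrics in complex dimension at most $2$. Counterexamples in all other dimensions are built from a triangle group. It follows that a locally irreducible formal K\"ahler threefold has second Betti number $1$. In arbitrary dimension we prove a splitting theorem for simply connected $2$-formal K\"ahler manifolds, and we characterize parallel holomorphic forms by the harmonicity of a single product.
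\end{abstract}
\tableofcontents

\section{Introduction}
Let $(M^{2n},g,J)$ be a compact connected K\"ahler manifold, with K\"ahler form $\omega$ and canonical bundle $K$. Hodge theory selects one harmonic form in each de Rham class, but this selection is rarely compatible with the wedge product. The following notions come from \cite{Kot,Nagy}.
\begin{defi}
The metric $g$ is formal if all products of harmonic forms are harmonic. It is $2$-formal if the product of any two harmonic $2$-forms is harmonic.
\end{defi}
Products of parallel forms are harmonic, and one would like to know how far the converse holds. Nagy \cite{Nagy} obtained three results in this direction.
\begin{itemize}
\item[(a)] A harmonic $1$-form of constant length is parallel.
\item[(b)] If $g$ is $2$-formal, holomorphic $2$-forms are parallel, and the harmonic $(1,1)$-forms are spanned by $g$-compatible \emph{almost} K\"ahler forms.
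\item[(c)] If $g$ is formal and locally irreducible and $n=3$, then $b_2(M)\le 3$.
\end{itemize}
Grosjean and Nagy \cite{GN} then proved that all holomorphic forms of a formal K\"ahler metric are parallel. More recently, formal metrics on complex surfaces were studied by Sferruzza \cite{Sfe}, and positive cones and fibrations by Guo and Zheng \cite{GZ}. To our knowledge it has not been decided whether the almost K\"ahler forms in (b) have to be K\"ahler. Our main result answers this in every dimension, for both kinds of formality.

\begin{teo}\label{main}
(i) Let $(M^{2n},g,J)$ be a compact K\"ahler manifold. If $g$ is formal and $n\le 3$, or if $g$ is $2$-formal and $n\le2$, then every harmonic $2$-form is parallel.\\
(ii) For every $n\ge4$ there is a projective $n$-fold with a formal K\"ahler metric having a non-parallel harmonic $(1,1)$-form.\\
(iii) For every $n\ge3$ there is a projective $n$-fold with a $2$-formal K\"ahler metric having a non-parallel harmonic $(1,1)$-form. For $n=2r+1$ it can be chosen locally irreducible, with $b_2=r^2+1$.
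\end{teo}
Part (i) is proved in sections 4 and 5, and the examples are given in section 6. As a consequence, the bound in (c) can be replaced by the optimal one.

\begin{teo}\label{three}
Let $(M^6,g,J)$ be a compact K\"ahler manifold whose metric is formal and locally irreducible. Then $b_1(M)=0$, $b_2(M)=1$ and $h^{2,1}(M)\le3$. Moreover, either $M$ is Fano or $g$ is Ricci flat.
\end{teo}
Our examples have infinite fundamental group. For simply connected manifolds, section 3 gives the following improvement of (b) in all dimensions.

\begin{teo}\label{sc}
A compact simply connected K\"ahler manifold with $2$-formal metric is a Riemannian product of K\"ahler manifolds, each of which has $h^{1,1}=1$ or ample canonical bundle. In particular, all harmonic $2$-forms are parallel when no factor has ample canonical bundle.
\end{teo}
We begin, in section 2, by extending (a) to all degrees.

\begin{teo}\label{hol}
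A holomorphic form $\sigma$ on a compact K\"ahler manifold is parallel if and only if $\sigma\wedge\bar\sigma$ is harmonic.
\end{teo}
In degree $1$ the condition says that $|\sigma|$ is constant, so this is (a). The proof follows that of \cite{GN}. The additional point is that $\sigma$ has constant rank without any formality assumption.

\section{The square of holomorphic forms}
We first collect the facts on foliations used throughout the paper. We identify $(TM,J)$ with $T^{1,0}M$. For a complex subbundle $E\subseteq TM$ with orthogonal projector $P_E$, put $\omega_E=\omega(P_E\cdot,P_E\cdot)$. We call $E$ \emph{admissible} if $d\omega_E=0$, and \emph{proper} if $E\ne0,TM$.

Let $E$ be admissible. Then so is $F=E^\perp$, and both are integrable, being kernels of closed forms. The form $\omega_E$ is harmonic, since it is closed with constant trace. We write $p,q$ for the complex ranks of $E,F$.

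Let $\nabla$ be the Levi-Civita connection, $\overline\nabla$ its projection to $E$, and $\gamma_E$ the first Chern form of $\overline\nabla$. Then $2\pi(\gamma_E+\gamma_F)$ is the Ricci form. The shape operators of the leaves of $E$ are
$$T^E_XV=-P_E\nabla_VX,\qquad X\in F,\ V\in E.$$
They are symmetric and $T^E_{JX}=JT^E_X$, so they anticommute with $J$. The bundle $E$ is parallel iff $T^E=T^F=0$.

The next lemma is in essence the twist computation for Monge-Amp\`ere foliations \cite{BB}.

\begin{lema}\label{twist}
For $X$ in $F$ we have $\gamma_E(X,JX)=-\frac1{2\pi}|T^E_X|^2$. Hence, for $E$ proper,
$$\tau(E):=-c_1(E)\cdot[\omega_E]^p\cdot[\omega_F]^{q-1}\ge0 .$$
Moreover, $\tau(E)=0$ iff $T^E=0$ iff $F$ is a holomorphic subbundle.
\end{lema}
\begin{pf}
The Bott connection $\nabla^B_XV=P_E[X,V]=\overline\nabla_XV+T^E_XV$ is flat along the leaves of $F$. The $J$-linear part of this equation reads $\overline R(X,Y)=-[T^E_X,T^E_Y]$. Thus $\overline R(X,JX)=2J(T^E_X)^2$, and the formula follows by taking the trace.

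The bundle $F$ is holomorphic iff $P_E\nabla_{\bar Z}X=0$ for all sections $X$ of $F^{1,0}$ and all $Z$ of type $(1,0)$. For $Z$ in $F$ this holds because the leaves are complex submanifolds. For $Z$ in $E$ it is the vanishing of $T^E$.
\end{pf}

\begin{lema}\label{liou}
(i) If the leaves of $F$ have non-negative Ricci curvature, then $T^E=0$. This applies when $Ric_g\ge0$ on $F$.\\
(ii) If $M$ is simply connected and one of $T^E,T^F$ vanishes, then $E$ is parallel.
\end{lema}
\begin{pf}
The connection $\nabla^B$ preserves $\omega_E$, and
\begin{equation}\label{per}
\nabla^B_XJ=-2JT^E_X,\qquad \nabla^B_{JX}J=J\nabla^B_XJ .
\end{equation}
On the universal cover of a leaf of $F$, the tensor $J|_E$ is therefore a holomorphic map to the Siegel space of compatible complex structures, which is a bounded domain. This map is constant iff $T^E$ vanishes along the leaf.

(i) The leaves are complete, so their covers carry no non-constant bounded harmonic function \cite{Yau}. For the second assertion, the Ricci form of a leaf is the restriction of $2\pi\gamma_F$, and $\gamma_E\le0$ on $F$.

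(ii) Say $T^F=0$. A complete simply connected manifold carrying a totally geodesic foliation with integrable normal bundle is diffeomorphic to a product, compatibly with the two foliations \cite{BH}. So the leaves of $F$ are compact and simply connected, and the maximum principle gives $T^E=0$.
\end{pf}
Part (i) extends \cite[Proposition 2.1]{Nagy}; see also \cite{ADM}.

\medskip
\begin{pf}[Proof of Theorem \ref{hol}]
Let $\sigma$ have degree $k\ge1$ and assume that $\sigma\wedge\bar\sigma$ is harmonic. In a unitary frame $\{e_i\}$,
$$0=-\partial^{\star}(\sigma\wedge\bar\sigma)=\sum_i(e_i\lrcorner\,\sigma)\wedge\overline{\nabla_{e_i}\sigma}.$$
Since $\Lambda^{k-1,k}=\Lambda^{k-1,0}\otimes\Lambda^{0,k}$, this says that $\nabla_X\sigma=0$ for $X$ in $E_x=(\ker\sigma_x)^\perp$.

The form $\eta_{i\bar j}=\langle e_i\lrcorner\,\sigma,e_j\lrcorner\,\sigma\rangle$ is, up to a constant, an iterated contraction of $\sigma\wedge\bar\sigma$ with $\omega$. Hence it is harmonic. Its kernel is $\ker\sigma$, and $\nabla_X\eta=0$ for $X$ in $E_x$. Diagonalize $\eta$ at $x$, with eigenvalues $\lambda_i$. For $m\ge2$ and $Y$ of type $(1,0)$, the equation $d\eta=0$ gives
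$$Y({\rm tr}\,\eta^m)=m\sum_i\lambda_i^{m-1}(\nabla_Y\eta)(e_i,\bar e_i)=m\sum_i\lambda_i^{m-1}(\nabla_{e_i}\eta)(Y,\bar e_i)=0 .$$
So the eigenvalues are constant, and $E$ and $F=\ker\eta$ are bundles.

Now $F$ is integrable and $\nabla_XP_E=0$ for $X$ in $E$. Thus $E$ is admissible and $T^E=0$. On a leaf of $E$ the form $\sigma$ is parallel and has no kernel. Contracting $R(X,\bar e_j)\sigma=0$ with $e_j$ gives $Ric(X)\lrcorner\,\sigma=0$ on the leaf, which is therefore Ricci flat. Lemma \ref{liou}, (i) yields $T^F=0$.

In the resulting local product, $\sigma$ is closed and annihilates $F$. So it comes from the factor tangent to $E$, where it is parallel. The converse is clear.
\end{pf}

\begin{rema}
Constant length is not enough in degree $2$. Let $\theta_1,\theta_2$ be a basis of holomorphic $1$-forms on a curve of genus $2$, with the metric $|\theta_1|^2+|\theta_2|^2$. On the product with a flat complex $2$-torus, $\theta_1\wedge dz_1+\theta_2\wedge dz_2$ has constant length and is not parallel.
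\end{rema}

\section{Obstructions from the canonical bundle}
In this section $g$ is $2$-formal. Let $\mathcal S$ be the space of Hermitian endomorphisms of $TM$ associated with real harmonic $(1,1)$-forms. We use the following facts from \cite[section 3]{Nagy}. The space $\mathcal S$ is closed under anticommutators. Its elements have constant eigenvalues and admissible eigenbundles. All harmonic $2$-forms have constant length.

For a harmonic $(1,1)$-form $\alpha$, the ratio $\int\alpha^n/\int\omega^n$ is thus the product of the eigenvalues. No eigenvalue can vanish on the K\"ahler cone, so \emph{nef classes have semipositive harmonic representatives}. This observation and the description of the fibres in the next proof also appear in \cite{Huy} and \cite[Proposition 3.1, Theorem 3.4]{GZ}.

\begin{lema}\label{mori}
Assume that $h^{2,0}=0$, $h^{1,1}\ge2$ and $K$ is not nef. Then there is a holomorphic submersion $f:M\to N$ with Fano fibres such that $E=\ker df$ is proper and admissible. In particular $T^F=0$.
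\end{lema}
\begin{pf}
The manifold is projective, of Picard number at least $2$. Let $\varphi:M\to N'$ contract a $K$-negative extremal ray \cite[Theorem 3.7]{KM}. It has connected fibres, $-K$ is $\varphi$-ample, and $q=\dim N'\ge1$.

Let $\eta\ge0$ be the harmonic representative of the pull-back of an ample class. Then $\int\eta^k\wedge\omega^{n-k}>0$ iff $k\le q$, so $\eta$ has rank $q$. Also $q<n$, because $\varphi$ contracts a curve. Put $E=\ker\eta$.

An irreducible component $Z$ of a fibre has dimension at least $n-q$, and $\int_Z\eta\wedge\omega^{\dim Z-1}=0$. So its regular part is tangent to $E$. Each local branch of $Z$ is then a plaque, and $Z$ is a compact leaf. Hence the fibres of $\varphi$ are the leaves of $E$.

As $E=\ker d\varphi$ on a dense open set, $E$ is holomorphic. The normal bundle of a leaf is flat, so the leaves are Fano, hence simply connected. By Reeb stability they are the fibres of a holomorphic submersion.
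\end{pf}

\begin{lema}\label{nef}
Assume that $h^{2,0}=0$ and $K$ is nef. Let $F$ be a proper admissible bundle contained in the kernel of the harmonic representative of $c_1(M)$, and let $E=F^\perp$. Then $T^E=0$.
\end{lema}
\begin{pf}
For $0<\varepsilon\le1$ the K\"ahler form $\omega_\varepsilon=\omega_E+\varepsilon\omega_F$ has volume form $\varepsilon^q\,dv$. Its trace operator is $\Lambda_E+\varepsilon^{-1}\Lambda_F$. Below, $C$ denotes constants independent of $\varepsilon$.

By Miyaoka's generic semipositivity theorem \cite{Miy}, every subsheaf of $TM$ has non-positive degree with respect to every ample class. By continuity the same holds for $[\omega_\varepsilon]$. The degree of $TM$, divided by the volume, does not depend on $\varepsilon$. So the Harder-Narasimhan slopes of $TM$, divided by the volume, are bounded.

The Atiyah-Bott formula \cite{Jac} states that the infimum of the $L^2$ norm of the mean curvature, over all Hermitian metrics on a holomorphic bundle, is the $L^2$ norm of the vector of these normalized slopes. We obtain Hermitian metrics $H_\varepsilon$ on $TM$, with curvature $-i\Theta$, such that
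$$\int_M|\Lambda_E\Theta+\varepsilon^{-1}\Lambda_F\Theta|^2\,dv\le C .$$
In an adapted unitary frame, with $a$ running over $E$ and $b$ over $F$,
$${\rm tr}(\Theta\wedge\Theta)\wedge\frac{\omega_E^{p-1}\wedge\omega_F^{q-1}}{(p-1)!\,(q-1)!}=2\Big(\langle\Lambda_E\Theta,\Lambda_F\Theta\rangle-\sum_{a,b}|\Theta_{a\bar b}|^2\Big)dv .$$
The integral of the left side is topological. Therefore $\int\langle\Lambda_E\Theta,\Lambda_F\Theta\rangle dv\ge-C$, and it follows that $\int|\Lambda_F\Theta|^2dv\le C\varepsilon$.

Along each leaf of $F$, the bundle $E\cong TM/F$ is a holomorphic quotient of $TM$. The leafwise Chern form of the quotient metric of $H_\varepsilon$ is the restriction of $\gamma_E+i\partial\db u$, for a smooth function $u$ on $M$. Curvature increases in quotients, so its trace along $F$ is at least $-C|\Lambda_F\Theta|$. Integrating against the closed form $\omega_E^p\wedge\omega_F^{q-1}$ gives $\tau(E)\le C\sqrt\varepsilon$. Hence $\tau(E)=0$.
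\end{pf}

\begin{pf}[Proof of Theorem \ref{sc}]
The de Rham factors are again $2$-formal, so we may assume $g$ irreducible. Suppose $h^{1,1}\ge2$. Then proper admissible bundles exist, and by Lemma \ref{liou}, (ii) each of them has $T^E\neq0$.

A non-zero holomorphic $2$-form would be parallel by (b), hence non-degenerate. The metric would be Ricci flat, contradicting Lemma \ref{liou}, (i). So $h^{2,0}=0$, and $K$ is nef by Lemma \ref{mori}.

If $K$ were not ample, its harmonic representative would have a non-zero kernel. This kernel is admissible, so it is either proper or all of $TM$. In both cases it contains a proper admissible bundle, which contradicts Lemma \ref{nef}.
\end{pf}

\section{$4$-dimensions}
A formal threefold may be a twisted product of an elliptic curve and a surface which is not itself formal. For this reason we need an equivariant statement on surfaces.

\begin{pro}\label{surf}
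Let $(\Sigma^4,g,J)$ be a compact K\"ahler surface, $G$ a group of holomorphic isometries, and $\mathcal H$ the space of $G$-invariant real harmonic $2$-forms. If all elements of $\mathcal H$ have constant length, then they are parallel.
\end{pro}

The space $\mathcal H$ splits according to type, and its $(1,1)$-forms have constant eigenvalues. Those which are not multiples of $\omega$ can be written $\lambda_1\omega_1+\lambda_2\omega_2$. Here $\omega_j=\omega_{L_j}$, for a splitting $T\Sigma=L_1\oplus L_2$ into $G$-invariant admissible lines.

A non-zero holomorphic $2$-form of constant length on a surface is parallel and forces $Ric=0$. In that case Lemma \ref{liou}, (i) proves the proposition. So we may assume that $\mathcal H$ consists of $(1,1)$-forms.

Put $\tau_j=\tau(L_j)=-c_1(L_j)\cdot[\omega_j]$. \emph{For the rest of the section we assume $\tau_1>0$}, and we look for a contradiction. Unless otherwise stated, a leaf is a leaf of $L_2=\ker\omega_1$.

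\begin{lema}\label{dense}
Every leaf is dense.
\end{lema}
\begin{pf}
Assume not. We first find a closed positive current $\Xi$ in $[\omega_1]$ supported on a closed nowhere dense set $Z$.

Suppose there is a compact leaf. The $G$-orbit of its class is finite, because $G$ preserves both the integral lattice and the $L^2$ norm. So the sum of finitely many translates of the leaf has a $G$-invariant class, represented by some $\alpha$ in $\mathcal H$. Write $\alpha=\lambda_1\omega'_1+\lambda_2\omega'_2$ as above. Pairing with $\omega_1'$ and $\omega'_2$ shows that $\alpha\ge0$. Since $\int\alpha\wedge\omega_1=0$, the form $\alpha$ is a positive multiple of $\omega_1$. We take for $\Xi$ a multiple of the current of integration.

Suppose there is no compact leaf, and let $Z$ be the boundary of the closure of a non-dense leaf. It is a non-empty, closed, nowhere dense union of leaves. By \cite[Theorem 1.2]{DNS}, a bi-Lipschitz lamination by Riemann surfaces in a compact K\"ahler surface, without compact leaves, carries a non-zero directed positive $\partial\db$-closed current $\Xi$. Its class is nef, and it is big unless $\Xi$ is closed. Here $\Xi\wedge\omega_1=0$, so the class is not big and $\Xi$ is closed. By the Hodge index theorem we can rescale $\Xi$ into $[\omega_1]$.

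Write $\Xi=\omega_1+i\partial\db\psi$ with $\psi\le0$ quasi-plurisubharmonic. Then $\omega_1+i\partial\db e^\psi\ge0$. The product of this current with $\omega_1$ is a positive measure of total mass $[\omega_1]^2=0$.

Outside $Z$ the function $\psi$ is smooth, $i\partial\db\psi=-\omega_1$, and the measure equals $ie^\psi\partial\psi\wedge\db\psi\wedge\omega_1$. So $\partial\psi$ annihilates $L_2$. It is non-zero on a dense open set, and there $\db\partial\psi=-i\omega_1$ is divisible by $\partial\psi$. Thus the annihilator of $L_2$ is holomorphic, which contradicts $\tau_1>0$.
\end{pf}

Let $\mathcal C$ be the sheaf of smooth functions that are holomorphic along the leaves. Choose holomorphic coordinates $(z,t)$ with $\partial_z\notin L_2$, write $\omega_1=i\partial\db\phi$, and put $\xi=\phi_z$, $\chi=\phi_t$. Both functions lie in $\mathcal C$, and $\db\xi$ spans the line $\mathcal N$ of $(0,1)$-forms vanishing on the leaves.

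For $u$ in $\mathcal C$ define $Du$ by
$$\db u=(Du)\,\db\xi .$$
Applying $\db$ gives $\db(Du)\wedge\db\xi=0$. So $D$ is a derivation of $\mathcal C$, and its kernel consists of the holomorphic functions. In particular the frames $\db\xi$ give $\mathcal N$ transition functions in $\mathcal C$. As a smooth bundle, $\mathcal N\cong L_1$.

\begin{lema}\label{cr}
(i) If a line bundle $\mathcal L$ with transition functions in $\mathcal C$ has a $\mathcal C$-section $u\not\equiv0$, then $c_1(\mathcal L)\cdot[\omega_1]\ge0$.\\
(ii) Let $v_0,v_1$ be germs of $\mathcal C$ at $x$, with $v_0$ not identically zero on the plaque through $x$. If $f=v_1/v_0$ is holomorphic where $v_0\ne0$, then $f$ is meromorphic near $x$.
\end{lema}
\begin{pf}
(i) Choose a unitary connection restricting to the Chern connection on the leaves, and let $\gamma$ be its Chern form. Along the leaves,
$$\frac{i}{2\pi}\partial\db\log(|u|^2+\varepsilon)\ge-\frac{|u|^2}{|u|^2+\varepsilon}\,\gamma .$$
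By Lemma \ref{dense} the zeros of $u$ are isolated in each leaf, so they form a null set. Multiply by $\omega_1$, integrate, and let $\varepsilon\to0$.

(ii) We adapt the classical proof of Levi's extension theorem. Take coordinates centred at $x$ in which the plaque is $z=0$ and $v_0(0,t)\ne0$ for $0<|t|\le1$. Replace $\xi$ by $\xi-\xi(0,t)$.

Every smooth function has a unique formal expansion along the plaque in powers of $z$ and $\xi$, with coefficients depending on $t$. For a function in $\mathcal C$ these coefficients are holomorphic, because the $(0,1)$-vector field tangent to the leaves annihilates $z$ and $\xi$. Expand $v_j$ and set $\xi=0$. This gives a formal series $a_j$ in $z$, with coefficients holomorphic on $|t|\le1$.

Near the circle $z=0$, $|t|=1$ we have a convergent expansion $f=\sum_{k\in\mathbb Z}f_k(z)t^k$, and $a_1=fa_0$ as series in $z$. By formal Weierstrass preparation, $a_0$ is a unit times a monic polynomial $P=\sum_{j=0}^dP_j(z)t^j$, with $P_j\in\C[[z]]$. So $Pf$ contains no negative power of $t$:
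$$\sum_{j=0}^dP_jf_{k-j}=0\qquad\mbox{for all } k<0 .$$
This linear system is defined over the field of convergent Laurent series, and it has a non-zero solution over the extension $\C((z))$. Hence it has a non-zero holomorphic solution $P'$. Then $P'f$ extends to a holomorphic function $g_0$ on a bidisc. On nearby plaques $P'v_1-g_0v_0$ is holomorphic and vanishes on an open set. So $f=g_0/P'$.
\end{pf}

Following Semmes \cite{Sem}, glue the cotangent bundles of the charts by the holomorphic translations $\partial(\phi_\alpha-\phi_\beta)$. This gives an affine bundle $\mathcal T\to\Sigma$, modelled on $T^*\Sigma$, with a smooth section $s=\partial\phi=(\xi,\chi)$. We also use $\xi,\chi$ for the fibre coordinates of $\mathcal T$.

The negativity of $\mathcal N$ forces $s$ to satisfy an algebraic equation. This step is in the spirit of the algebraicity criteria of \cite{BM,Bost}.

\begin{lema}\label{wr}
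(i) $K\cdot[\omega_1]\ge3\tau_1$.\\
(ii) If $\Sigma$ is projective, $s(\Sigma)$ lies in an algebraic hypersurface of $\mathcal T$.
\end{lema}
\begin{pf}
Let $\mathcal P_m$ be the holomorphic bundle of polynomials of degree at most $m$ on the fibres of $\mathcal T$. Its graded pieces are the $S^jT\Sigma$ with $j\le m$. So it has rank $\nu=\binom{m+2}2$, and $c_1(\mathcal P_m^*)=\binom{m+2}3K$.

Evaluation at $s$ is a nowhere zero $\mathcal C$-section $e$ of $\mathcal P_m^*$. The local expressions
$$w_r=e\wedge De\wedge\dots\wedge D^{r-1}e$$
define a $\mathcal C$-section of $\Lambda^r\mathcal P_m^*\otimes\mathcal N^{r(r-1)/2}$. If $w_\nu\not\equiv0$, Lemma \ref{cr}, (i) gives
\begin{equation}\label{deg}
\binom{m+2}3K\cdot[\omega_1]\ge\binom\nu2\tau_1 .
\end{equation}

(i) For $m=1$ we have $w_3=D^2\chi$. The line $L_2$ is spanned by $\partial_t-(D\chi)\partial_z$ and is not holomorphic. So $w_3\not\equiv0$ and (\ref{deg}) applies.

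(ii) The two sides of (\ref{deg}) grow like $m^3$ and $m^4$. Fix $m$ so large that it fails, and let $r<\nu$ be maximal with $w_r\not\equiv0$.

Where $w_r\neq0$, the vector $D^re$ is a combination of $e,\dots,D^{r-1}e$. So $Dw_r$ is proportional to $w_r$, and the $r$-plane $[w_r]$ varies holomorphically. By Lemma \ref{dense} and Lemma \ref{cr}, (ii), it is a meromorphic section of the Grassmann bundle over all of $\Sigma$.

The annihilator of this plane is a non-zero coherent subsheaf of $\mathcal P_m$. After twisting by a sufficiently ample line bundle it has a non-zero section, and that section vanishes on $s(\Sigma)$.
\end{pf}

\begin{lema}\label{notk}
The class $-c_1(L_1)$ is not a K\"ahler class.
\end{lema}
\begin{pf}
Assume it is. Then $\Sigma$ is projective, and $s(\Sigma)$ lies in a reduced algebraic hypersurface $Y_0\subset\mathcal T$.

\emph{Step 1: lifting $s$ to the normalization.} Fix $x$ in $\Sigma$ and a reduced local equation $Q$ of $Y_0$ at $s(x)$. The Taylor series at $x$ of the function $\chi\in\mathcal C$ is a formal series $h(z,t,\xi)$, and $Q(z,t,\xi,h)=0$. This equation has finitely many formal solutions, so $h$ converges by Artin approximation \cite{Art}.

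Write $Q=(\chi-h)Q'$. As $Q$ is reduced, $Q'\circ s$ has a non-zero Taylor series at $x$. It is therefore non-zero on a dense subset of a neighbourhood of $x$. Hence $s$ takes its values, near $x$, in the smooth branch $\chi=h$.

So $s$ lifts to a connected component $Y$ of the normalization of $Y_0$. Near $s(x)$ the variety $Y$ is smooth, with coordinates $(z,t,\xi)$. There the projection $\pi:Y\to\Sigma$ is a submersion, and non-zero holomorphic germs pull back under $s$ to non-zero germs of $\mathcal C$. The rule $d\xi\mapsto\db\xi$ identifies $s^*\Omega^1_{Y/\Sigma}$ with $\mathcal N$.

\emph{Step 2: the general fibre of $\pi$ is $\C$.} The general fibre is a smooth affine curve. It is connected, because $Y$ is irreducible and $\pi$ has a continuous section. Resolve and compactify $Y$, without changing it near $s(\Sigma)$. We get a projective morphism $\pi:\overline Y\to\Sigma$, with $\overline Y$ smooth and with a simple normal crossing boundary $B$.

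If the general fibre is not $\C$, it carries a non-zero logarithmic $1$-form. Then $\mathcal V=\pi_*\OO(K_{\overline Y/\Sigma}+B)$ is non-zero. This sheaf is weakly positive \cite[Theorem 1.1]{Fuj}: for $H$ ample and every $k\ge1$, there is $l\geq1$ such that $(S^{kl}\mathcal V)^{**}\otimes H^l$ is generically generated by global sections.

We obtain a non-zero section of $kl(K_{\overline Y/\Sigma}+B)+l\pi^*H$, defined outside finitely many fibres. Near $s(\Sigma)$ these fibres have codimension $2$, so the section extends there. Its pull-back is a non-zero $\mathcal C$-section of $\mathcal N^{kl}\otimes H^l$. Lemma \ref{cr}, (i) gives $k\tau_1\le H\cdot[\omega_1]$ for all $k$, which is absurd.

\emph{Step 3: a twisted $1$-form.} By Step 2, $Y$ is isomorphic to $\Sigma^0\times\C$ over a Zariski open set $\Sigma^0$. Let $u$ be the fibre coordinate.

Near $s(x)$, the meromorphic function $\partial u/\partial\xi$ has no zero or pole over $\Sigma^0$. It is therefore a unit times a meromorphic function $f_x(z,t)$. The functions $f_x$ define a divisor $R$ on $\Sigma$. The relative forms $du/f_x$ are local frames of $\Omega^1_{Y/\Sigma}$ along $s$, so $c_1(\OO(R))=c_1(L_1)$. Thus $-R$ is ample.

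Over $\Sigma^0$ the map $Y\to\mathcal T$ is a polynomial in $u$, of some degree $k\ge1$. Its $k$-th derivative in $u$ is a non-zero rational $1$-form $\vartheta$ on $\Sigma$. The vertical vector field $f_x\partial_u$ is holomorphic near $s(x)$. Applying it $k$ times to $(\xi,\chi)$ shows that $f_x^k\vartheta$ is holomorphic near $x$. So $\vartheta$ is a non-zero section of $\Omega^1_\Sigma(kR)$, contradicting the Akizuki-Nakano vanishing theorem.
\end{pf}

\begin{pf}[Proof of Proposition \ref{surf}]
Elements of $\mathcal H$ have constant scalar products. If $\dim\mathcal H>2$, there is a nowhere zero $(1,1)$-form orthogonal to $\omega_1$ and $\omega_2$. It gives an isomorphism $L_1\cong L_2$. Then $K\cdot[\omega_1]=2\tau_1$, against Lemma \ref{wr}, (i).

So $\omega_1,\omega_2$ span $\mathcal H$. Rescale the metric so that $[\omega_1]\cdot[\omega_2]=1$. The classes $c_1(L_j)$ are $G$-invariant, hence
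$$c_1(L_1)=a[\omega_1]-\tau_1[\omega_2],\qquad c_1(L_2)=-\tau_2[\omega_1]+d[\omega_2].$$
Lemma \ref{notk} gives $a\ge0$, and Lemma \ref{wr}, (i) gives $d\le-2\tau_1$. If $\tau_2>0$, the latter lemma with the indices exchanged would give $a\le-2\tau_2$. So $\tau_2=0$, and
$$K=-a[\omega_1]+(\tau_1-d)[\omega_2],\qquad c_2(\Sigma)=ad,\qquad p_1(\Sigma)=-2a\tau_1 .$$
We finish with the classification of surfaces \cite{BHPV}. Note that an irreducible curve on which $\omega_2$ has degree zero is a leaf of $L_1$. Such curves are smooth and pairwise disjoint.

If $a>0$, then $c_2<0$, so $\Sigma$ is birationally ruled over a curve of genus at least $2$. The class of a fibre is $G$-invariant, has square zero and is $K$-negative. It is therefore a multiple of $[\omega_2]$, and all fibres are irreducible. So $\Sigma$ is a $\PP^1$-bundle and $p_1=0$, a contradiction.

If $a=0$, then $K$ is nef and numerically non-zero, with $K^2=c_2=0$. So there is a minimal elliptic fibration $f:\Sigma\to C$, and $\chi(\OO_\Sigma)=0$. The fibres have class proportional to $[\omega_2]$, so their reductions are the leaves of $L_1$. The conormal bundle of $L_1$ is then $f^*K_C+\sum(m_i-1)F_i$, where the $m_iF_i$ are the multiple fibres. By Kodaira's formula it is numerically equivalent to $K$. Hence $c_1(L_1)=0$, contradicting $\tau_1>0$.

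So $\tau_1=0$. By symmetry $\tau_2=0$, and $L_1$ is parallel.
\end{pf}
Taking $G$ trivial proves Theorem \ref{main}, (i) for $n=2$. The case $n=1$ is immediate.

\section{$6$-dimensions}
In this section $n=3$ and $g$ is formal. All holomorphic forms are then parallel, by Theorem \ref{hol}.

\begin{lema}\label{peirce}
Let $L\subset TM$ be a parallel complex line. If the elements of $\mathcal S$ vanishing on $L$ are parallel, then all elements of $\mathcal S$ are parallel.
\end{lema}
\begin{pf}
The space $\mathcal S$ contains $P_L$ and is closed under anticommutators. So it contains the diagonal blocks of its elements with respect to $L\oplus L^\perp$, and these are parallel.

Let $\beta\neq0$ in $\mathcal S$ be off-diagonal. Then $\beta^2$ is block diagonal, hence parallel, and so is the line $L'=\beta(L)$. Take a unitary frame with $e_1\in L$ and $e_2\in L'$. The form $\beta$ and its covariant derivatives have only components $1\bar2$ and $2\bar1$. Closedness gives
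$$\nabla_a\beta_{1\bar2}=\nabla_1\beta_{a\bar2}=0\quad(a\ne1),\qquad \nabla_{\bar a}\beta_{1\bar2}=\nabla_{\bar2}\beta_{1\bar a}=0\quad(a\ne2).$$
As $|\beta_{1\bar2}|$ is a non-zero constant, $\nabla_a\beta_{1\bar2}$ vanishes iff $\nabla_{\bar a}\beta_{1\bar2}$ does. Hence $\nabla\beta=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}, (i) for $n=3$]
We must show that the elements of $\mathcal S$ are parallel. There are four cases.

\emph{Case 1: $h^{3,0}\ne0$.} Then $g$ is Ricci flat, and Lemma \ref{liou}, (i) applies to every admissible bundle.

\emph{Case 2: $h^{2,0}\neq0$.} The kernel of a non-zero holomorphic $2$-form is a parallel line $L$, and $Ric=0$ on $L^\perp$. Let $L^\perp=L_1\oplus L_2$ be an orthogonal splitting into admissible lines. By Lemma \ref{liou}, (i), the bundles $L_1^\perp$ and $L_2^\perp$ have totally geodesic leaves. So does $L_1=L_2^\perp\cap L^\perp$. Thus $L_1$ is parallel, and Lemma \ref{peirce} applies.

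\emph{Case 3: $h^{2,0}=0$ and $h^{1,0}\ne0$.} Then $h^{1,0}=1$, since two independent parallel $1$-forms have a non-zero product. The dual parallel vector field spans a line $L$. It generates an isometric action of $\C$ covering the translations of the Albanese curve $\C/G$. So $M=(\Sigma\times\C)/G$, where $\Sigma$ is a fibre of the Albanese map.

The $G$-invariant harmonic forms of $\Sigma$ descend to harmonic forms on $M$, so they have constant length. Every element of $\mathcal S$ vanishing on $L$ arises in this way. We conclude by Proposition \ref{surf} and Lemma \ref{peirce}.

\emph{Case 4: $h^{1,0}=h^{2,0}=h^{3,0}=0$.} Then $M$ is projective and $c_1c_2=24$. A projective threefold with $K$ nef has $K\cdot c_2\ge0$ \cite{Miy}, so $K$ is not nef. We may assume $h^{1,1}\ge2$. Let $f:M\to N$ and $E$ be given by Lemma \ref{mori}.

If $N$ is a curve, then $N=\PP^1$ and $M$ is simply connected. By Lemma \ref{liou}, (ii), $M$ is a Riemannian product $\Sigma\times\PP^1$. We put $L=F$.

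If $N$ is a surface, $f$ is a $\PP^1$-bundle. Write $c_1(E)=a[\omega_E]+f^*\beta$, with $a>0$. The class $c_1(E)^2$ is pulled back from $N$, being the Pontryagin class of the associated $SO(3)$-bundle. The form $\omega_F$ is also pulled back from $N$. Therefore
$$0=c_1(E)^2\cdot[\omega_F]=2a\,f^*\beta\cdot[\omega_E]\cdot[\omega_F]=-2a\,\tau(E).$$
So $E$ is parallel. We put $L=E$ and $\Sigma=N$.

In both situations the harmonic forms of $\Sigma$ pull back to harmonic forms on $M$, and they give all elements of $\mathcal S$ vanishing on $L$. We conclude by Proposition \ref{surf}, with $G$ trivial, and Lemma \ref{peirce}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{three}]
Harmonic forms of degree $1$ and $2$ are parallel, so local irreducibility gives $b_1=0$ and $b_2=1$. If $h^{3,0}\ne0$, then $h^{3,0}=1$ and $g$ is Ricci flat. Otherwise $K$ is not nef, as in Case 4, and $M$ is Fano.

Harmonic $(2,1)$-forms are primitive and have constant scalar products. They span a trivial subbundle of $\Lambda^{2,1}_0\cong K\otimes S^2TM$, which has rank $6$. If $h^{2,1}\ge4$, the splitting principle gives
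$$0=c_3(K\otimes S^2TM)=2c_1^3-9c_1c_2+7c_3 .$$
In the Ricci flat case this contradicts $c_3=2-2h^{2,1}$. In the Fano case $c_1c_2=24$ and $c_3=4-2h^{2,1}$, so $c_1^3\ge122$. But Fano threefolds have $c_1^3\le64$ \cite{IP}.
\end{pf}

\section{Examples}
The local model below is the standard homogeneous metric on a Kuga family of abelian varieties \cite{Kuga}; see \cite{Wan} for its use as a Monge-Amp\`ere fibration. The task is to find smooth compact quotients with very little cohomology.

Let $W=\C^2$ carry a Hermitian form $h$ of signature $(1,1)$, and let $\Omega$ be the real $(1,1)$-form with $\Omega(w,iw)=h(w,w)$. Let $\D$ be the disc of negative lines, with its Poincar\'e form $\omega_\D$. For $\ell$ in $\D$, let $J_\ell\in U(h)$ be $-i$ on $\ell$ and $i$ on $\ell^\perp$. Then $\Omega(\cdot,J_\ell\cdot)$ is positive definite.

Give $\D\times W$ the almost complex structure $J_\D\oplus J_\ell$. It is integrable. Indeed, if $h=|x|^2-|y|^2$ and $\ell=\C(t,1)$, then
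$$t,\qquad x-ty,\qquad \bar y-t\bar x$$
are holomorphic coordinates. Hence $\D\times W^r$ is K\"ahler for the form $\omega_\D+\Omega_r$, where $\Omega_r$ is the sum of $r$ copies of $\Omega$. The group $U(h)\ltimes W^r$ acts by holomorphic isometries.

\begin{lema}\label{model}
(i) This metric is locally irreducible. In particular $\Omega_r$ is not parallel.\\
(ii) The algebra $\mathcal I$ generated by $\omega_\D$ and the constant $U(h)$-invariant forms on $W^r$ consists of closed and coclosed forms.
\end{lema}
\begin{pf}
(i) Let $E=TW^r$ and $F=T\D$. In the coordinates above the volume density is a constant times $(1-|t|^2)^{-2-2r}$. So $F$ is the image of $Ric$, and it lies in one irreducible de Rham factor. The sum of the other factors is a parallel subbundle of $E$, on which all $T^E_X$ vanish.

On the other hand, the derivative of $J_\ell$ in a direction $X\ne0$ exchanges $\ell$ and $\ell^\perp$ and is invertible. By (\ref{per}), $T^E_X$ is invertible. So there is no other factor.

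(ii) The Hodge star of $W^r$ at $\ell$ is, up to sign, the symplectic star composed with $J_\ell$. Since $J_\ell\in U(h)$, it sends a constant invariant form to a constant invariant form that does not depend on $\ell$. So $\mathcal I$ is stable under the Hodge star. Its elements are clearly closed.
\end{pf}

We now choose the group. Put $\zeta=e^{2\pi i/3}$, $\epsilon=e^{\pi i/3}$, $\theta=\sqrt{-3}$ and $h=|x|^2-2|y|^2$. Consider
$$A=\begin{pmatrix}\epsilon&0\\0&1\end{pmatrix},\qquad C=\begin{pmatrix}1+3\zeta&-2\theta\\ \theta&1+3\bar\zeta\end{pmatrix},\qquad B=A^{-1}C .$$
These matrices preserve $h$ and the lattice $\mathbb Z[\zeta]^2$. So they act on the real torus $\T=W/\mathbb Z[\zeta]^2$. Computing traces and determinants, we find that $B$ has eigenvalues $1,\bar\epsilon$ and $C$ has eigenvalues $\zeta,\bar\zeta$.

Thus $A$, $B$ and $C=AB$ act on $\D$ as rotations of orders $6,6,3$, with distinct centres. They are the rotations through twice the angles of the triangle formed by these centres. As the angle sum is less than $\pi$, the angles are $\pi/6,\pi/6,\pi/3$. The matrices themselves satisfy the defining relations of this triangle group. Therefore
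$$\Delta=\langle A,B\mid A^6=B^6=(AB)^3=1\rangle\subset U(h)$$
acts faithfully, properly and cocompactly on $\D$.

We use a classical formula \cite{Weil}. Let $\Gamma$ be a cocompact Fuchsian group of genus zero, with standard elliptic generators $g_i$. Let $V$ be a real representation without invariants or coinvariants. Then $H^j(\Gamma,V)=0$ for $j\ne1$, and
\begin{equation}\label{weil}
\dim H^1(\Gamma,V)=\sum_i{\rm codim}\,V^{g_i}-2\dim V .
\end{equation}

\begin{pro}\label{ex4}
There is a projective fourfold with a formal K\"ahler metric and a non-parallel harmonic $(1,1)$-form. It has the real cohomology algebra of $\PP^1\times\PP^2\times\mathbb E$, where $\mathbb E$ is an elliptic curve.
\end{pro}
\begin{pf}
Let $\widetilde\Delta=\Delta\times\langle\zeta\rangle\subset U(h)$. Choose points $e_1,e_2\in\mathbb E$ of orders $6$ and $3$ generating a group of order $18$. Let $A$ and $B$ act on $\mathbb E$ as translation by $e_1$, and let $\zeta$ act as translation by $e_2$. This respects the relations.

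The stabilizer in $\widetilde\Delta$ of a point of $\D$ is conjugate to a subgroup of $\langle A,\zeta\rangle$, $\langle B,\zeta\rangle$ or $\langle C,\zeta\rangle$. Each of these groups acts freely on $\mathbb E$. Hence
$$M=(\D\times\T\times\mathbb E)/\widetilde\Delta$$
is a compact K\"ahler fourfold. Its real cohomology is the abutment of a spectral sequence with second page $H^*(\widetilde\Delta,\Lambda^*_\R W^*)\otimes H^*(\mathbb E)$.

The forms on $W=\C^2$ fixed by the scalar $\zeta$ are those of types $(0,0)$, $(1,1)$ and $(2,2)$. As a $\Delta$-module they form
$$\R\oplus\R\Omega\oplus\R\Omega^2\oplus\mathfrak{su}(h).$$
By (\ref{weil}) the last summand has no cohomology, since $2+2+2-6=0$. The group $\Delta$ has the real cohomology of the $2$-sphere. So the total Betti number of $M$ is at most $2\cdot3\cdot4=24$.

The algebra generated by $\omega_\D$, $\Omega$ and the parallel $1$-forms of $\mathbb E$ has dimension $24$. By Lemma \ref{model}, (ii) it consists of harmonic forms on $M$. It is therefore the whole space of harmonic forms, and the metric is formal. The form $\Omega$ is not parallel. Finally $h^{2,0}=0$, so $M$ is projective.
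\end{pf}

\begin{pro}\label{ex3}
For every $r\ge1$ there is a projective $(2r+1)$-fold $X_r$ with $b_1=0$ and $b_2=r^2+1$, carrying a locally irreducible $2$-formal K\"ahler metric.
\end{pro}
\begin{pf}
The words of even length form a subgroup of index $2$ in $\Delta$. It has signature $(0;3,3,3,3)$, with elliptic generators $A^2$, $AB^2A^{-1}$, $AB$ and $BA$. Put
$$g_1=A^2,\qquad g_2=AB^2A^{-1},\qquad g_3=\zeta AB,\qquad g_4=\bar\zeta BA .$$
These matrices satisfy the defining relations $g_i^3=1$ and $g_3g_4=g_2g_1$ of that subgroup. So they generate an isomorphic group $\Gamma\subset U(h)$, with the same action on $\D$.

Each $g_i$ has $1$ as a simple eigenvalue and is congruent to the identity modulo $\theta$. Hence $\Gamma$ fixes pointwise the kernel $\T_0\cong(\mathbb Z/3)^2$ of multiplication by $\theta$ on $\T$.

The subtorus $(g_i-1)\T$ is isomorphic to $\C/\mathbb Z[\zeta]$ as a $\mathbb Z[\zeta]$-module. It therefore meets $\T_0$ in three points. Let $U_i$ be the set of the other six. Choose $t_1\in U_1$ and $t_2\in U_2$. The sets $U_3$ and $t_1+t_2-U_4$ must meet, since $6+6>9$. This gives $t_3\in U_3$ and $t_4\in U_4$ with $t_3+t_4=t_1+t_2$.

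The maps $w\mapsto g_iw+t_i$ then define an action of $\Gamma$ on $\T$. They have no fixed points, because $t_i\notin(g_i-1)\T$. Every non-trivial stabilizer of a point of $\D$ is conjugate to some $\langle g_i\rangle$. So, for the diagonal action,
$$X_r=(\D\times\T^r)/\Gamma$$
is a compact K\"ahler manifold. It is locally irreducible by Lemma \ref{model}, (i).

Formula (\ref{weil}) gives $\dim_\R H^1(\Gamma,W^*)=4\cdot2-8=0$. The spectral sequence then shows that $b_1=0$ and
$$b_2\le1+\dim\big(\Lambda^2_\R(W^r)^*\big)^\Gamma .$$
The commutator subgroup of $\Gamma$ is Zariski dense in $SU(h)$, and $\det g_1\neq1$. So $W$ has no non-zero invariant complex bilinear form, and its invariant sesquilinear forms are the multiples of $h$.

The invariant real $2$-forms on $W^r$ are thus the imaginary parts of $a\otimes h$, with $a$ a Hermitian $r\times r$ matrix. These $r^2$ forms are $U(h)$-invariant, hence of type $(1,1)$ for every $J_\ell$. By Lemma \ref{model}, (ii) they are harmonic, and together with $\omega_\D$ they span the harmonic $2$-forms. Their products lie in $\mathcal I$, so the metric is $2$-formal. As $h^{2,0}=0$, the manifold is projective.
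\end{pf}

Parts (ii) and (iii) of Theorem \ref{main} follow from Propositions \ref{ex4} and \ref{ex3}, on taking Riemannian products with projective spaces.

\begin{rema}
(i) The formal metrics constructed here have a flat local factor. We do not know whether a locally irreducible formal K\"ahler metric with $n\ge4$ must have $h^{1,1}=1$. By Theorem \ref{sc}, a simply connected counterexample would have ample canonical bundle.\\
(ii) We have not determined whether the values $1\le h^{2,1}\le3$ allowed by Theorem \ref{three} occur.
\end{rema}

\end{document}
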